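\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\phi}{\varphi}
\newcommand{\Th}{{\rm Th}_{\forall}}
\newcommand{\N}{\mathbb N}
\newcommand{\EG}{\mathcal E(\Gamma)}

\begin{document}

\title{The universal theory of torsion groups is $\Pi^1_1$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the universal theory of torsion groups is $\Pi^1_1$-complete, and that so is the universal theory of $p$-groups for every prime $p$. In particular, these theories have no recursive axiomatization. The lower bound holds for every class of torsion groups that is closed under subgroups, extensions and directed unions and is not locally finite. We also show that the universal theory of groups of finite exponent is $\Pi^0_2$-complete, and that having a nontrivial torsion quotient is a $\Sigma^1_1$-complete property of finitely presented groups.
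\end{abstract}

\section{Introduction}

For a class of groups $\mathcal C$, let $\Th(\mathcal C)$ denote its {\it universal theory}. It consists of the sentences $\forall x_1\ldots\forall x_s\,\Phi$, with $\Phi$ quantifier free, that are true throughout $\mathcal C$. Such a sentence is a {\it quasi-identity} if $\Phi$ has the form $R_1=1\,\&\ldots\&\,R_l=1\Rightarrow W=1$. We write $\mathcal T$, $\mathcal F$ and $\mathcal H$ for the classes of torsion, finite and hyperbolic groups.

Answering a question of Dyson, Osin \cite{Osin} proved that $\Th(\mathcal T)\subsetneqq\Th(\mathcal F)$. Both theories are undecidable by the work of Slobodskoi \cite{Slo}, which was refined by Kharlampovich, Myasnikov and Sapir \cite[Theorem 6.1]{KMS}. Osin also proved undecidability for the class of $p$-groups, where $p$ is an odd prime. These lower bounds lie at the first level of the arithmetical hierarchy and leave open whether $\Th(\mathcal T)$ is recursively enumerable. We find the exact complexity. Hardness and completeness always refer to many-one reductions, see \cite{Rog}.

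\begin{thm}\label{main}
The universal theory of each of the following classes is $\Pi^1_1$-complete.
\begin{enumerate}
\item[a)] All torsion groups.
\item[b)] All $p$-groups, for any fixed prime $p$.
\item[c)] All amenable torsion groups, or all amenable $p$-groups for any fixed prime $p$.
\end{enumerate}
In each case the quasi-identities in two variables that belong to the theory already form a $\Pi^1_1$-complete set.
\end{thm}

The complement of $\Th(\mathcal F)$ is recursively enumerable, whereas $\Th(\mathcal T)$ is not even hyperarithmetical. Thus the two theories are not only different: the second cannot be computed from the first, nor from the full first order theory of arithmetic. It also follows that the quasivariety generated by torsion groups has no recursively enumerable basis of quasi-identities. The number of variables is optimal, since universal sentences in one variable only concern finite cyclic groups and are easily decided.

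The lower bound has nothing to do with any particular solution of the Burnside problem. Call a class of groups {\it closed} if it is closed under isomorphisms, subgroups, extensions and directed unions. The next theorem settles Dyson's question for all closed classes of torsion groups.

\begin{thm}\label{closed}
Let $\mathcal C$ be a closed class of torsion groups containing a group that is not locally finite.
\begin{enumerate}
\item[a)] $\Th(\mathcal C)$ is $\Pi^1_1$-hard.
\item[b)] Some quasi-identity fails in $\mathcal C$, although it holds in all groups of finite exponent and in all finitely generated torsion groups with hyperarithmetical word problem.
\end{enumerate}
Hence a closed class of torsion groups has the same universal theory as the class of its finite members if and only if it consists of locally finite groups.
\end{thm}

Infinite finitely presented torsion groups were recently constructed in \cite{OA1}. We do not use them. Part b) shows that finitely presented, or even recursively presented, torsion groups are not enough to determine $\Th(\mathcal T)$.

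Next we bound the exponent. Let $\mathfrak B_n$ be the variety defined by $x^n=1$, and let $\mathcal B=\bigcup_{n\ge1}\mathfrak B_n$. In \cite{Osin}, $\Th(\mathfrak B_n)$ is shown to be undecidable for large odd composite $n$, with the help of a theorem of Kharlampovich \cite{Kh95}. That theorem concerns composite exponents with an odd prime divisor. A later theorem of Olshanskii \cite{Ols} covers all large odd exponents. The new case in part b) below is that of powers of $2$.

\begin{thm}\label{exp}
\begin{enumerate}
\item[a)] $\Th(\mathcal B)$ is $\Pi^0_2$-complete, and so is the universal theory of $p$-groups of finite exponent for every prime $p$. Moreover,
$$
\Th(\mathcal T)\subsetneqq\Th(\mathcal B)\subsetneqq\Th(\mathcal H).
$$
\item[b)] For every sufficiently large integer $n$, every class containing $\mathfrak B_n$ has undecidable universal theory.
\end{enumerate}
\end{thm}

In particular, the inclusion $\Th(\mathcal T)\subseteq\Th(\mathcal H)$ found in \cite{Osin} is proper. The remaining inclusion $\Th(\mathcal H)\subseteq\Th(\mathcal F)$ is proper exactly when some hyperbolic group is not residually finite, and such a group is constructed in \cite{OA2}.

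Our last result concerns quotients. Bridson and Wilton \cite{BW} strengthened Slobodskoi's theorem by showing that no algorithm recognizes the finitely presented groups with a nontrivial finite quotient. That property is recursively enumerable. Its torsion counterpart is as complicated as its definition allows.

\begin{thm}\label{quot}
The set of finite presentations of groups with a nontrivial torsion quotient is $\Sigma^1_1$-complete. The same holds with ``infinite'' in place of ``nontrivial''.
\end{thm}

The proofs simulate a counter machine inside an abelian subgroup, an idea due to Kharlampovich \cite{Kh81} (see also \cite{KMS}). Usually a counter is represented by the powers of a group element, which is an obstacle in torsion groups. We use instead an element of the group algebra that moves along a marked geodesic ray. Marked paths in Cayley graphs of torsion groups serve a similar purpose in symbolic dynamics \cite{Jea,Bar}. The machine is then made to compare the orders of group elements with the branches of a recursive tree.

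\section{Machines and modules}

We write $[x,y]=xyx^{-1}y^{-1}$ and $\N=\{0,1,\ldots\}$. The normal closure of $S$ in $G$ is denoted by $\langle S\rangle^G$, and $C_n$ is the cyclic group of order $n$. Modules are left modules. In the unrestricted wreath product $H\wr B=H^B\rtimes B$ the action is given by $(\gamma b\gamma^{-1})(x)=b(x\gamma)$.

In this section and the next one, $\Gamma$ is an infinite torsion group with a finite symmetric generating set $Y$. We fix a prime $p$ such that $\Gamma$ has an element of order $p$, and put $k=\mathbb F_p$. Let $\EG$ be the smallest closed class containing $\Gamma$. It consists of torsion groups. It contains $C_p$, and hence all locally finite $p$-groups.

Let $\Delta\le\Gamma\wr\Gamma$ consist of all $b\gamma$ such that the function $b$ takes finitely many values. These functions form a directed union of finite direct powers of $\Gamma$, so $\Delta\in\EG$. If $\Gamma\in\mathfrak B_n$, then $\Delta\in\mathfrak B_{n^2}$.

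All our lower bounds, apart from the known case of Theorem \ref{exp} b), come from the following statement.

\begin{prop}\label{key}
Let $F$ be a free group of finite rank, and let $S(i,n)$ be a nonempty finite list of elements of $F$ that depends computably on $i,n\in\N$. There exist an integer $r\ge2$, a finitely presented group $G$, a homomorphism $\iota\colon F\to G$, and a computable sequence of words $z_0,z_1,\ldots$ in the generators of $G$ with the following properties.
\begin{enumerate}
\item[a)] $z_i\in\langle\iota(S(i,n))\rangle^G$ for all $i$ and $n$.
\item[b)] Fix $i\in\N$ and a homomorphism $\alpha$ from $F$ to a torsion group $A$. Suppose that for every $n$, some element of $\alpha(S(i,n))$ has order divisible by $p$. Then there is a homomorphism $\phi\colon G\to K$ with infinite image and $\phi(z_i)\ne1$, where
$$
K=U\rtimes(A\times\Delta^r)^2
$$
and $U\in\mathfrak B_{p^2}$ is nilpotent. In particular, $K\in\EG$ if $A\in\EG$.
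\end{enumerate}
\end{prop}

We need two lemmas. The first one provides the counters. Put $I=\N\cup\{-1\}$, and let $1_j$ be the $j$-th standard basis vector of $\mathbb Z^r$.

\begin{lem}\label{counters}
There are $\tau,\varepsilon\in k\Delta$ with the following property. Let $r\ge1$, let $A$ be a group and $V$ a $kA$-module. Then the $kA$-module of all functions $\xi\colon I^r\to V$ embeds in a $k[A\times\Delta^r]$-module $\Omega$ in such a way that the copies $\tau_j,\varepsilon_j$ of $\tau,\varepsilon$ in the $j$-th factor preserve it and act by
\begin{equation}\label{ops}
(\tau_j\xi)(\nu)=\begin{cases}\xi(\nu+1_j),&\nu_j\ge0,\\0,&\nu_j=-1,\end{cases}
\qquad
(\varepsilon_j\xi)(\nu)=\begin{cases}0,&\nu_j\ge0,\\ \xi(\nu+1_j),&\nu_j=-1.\end{cases}
\end{equation}
\end{lem}

\begin{proof}
By K\"onig's lemma the Cayley graph of $\Gamma$ contains a geodesic ray $1=\gamma_{-1},\gamma_0,\gamma_1,\ldots$. Write $\gamma_{n+1}=\gamma_ny_n$ with $y_n\in Y$. Let $W$ be the $k\Gamma$-module with generators $w_n$ and relations
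$$
w_n=(y_n-1)w_{n+1},\qquad n\in I.
$$
It is the direct limit of the free modules $k\Gamma w_{n+1}$, and in $k\Gamma w_{n+1}$ we have $w_{-1}=(y_{-1}-1)\cdots(y_n-1)w_{n+1}$. The coefficient is nonzero, because it equals $\gamma_{n+1}$ plus a linear combination of shorter elements of $\Gamma$. Therefore $w_{-1}\ne0$ in $W$, and so $w_n\ne0$ for all $n$.

For $y\in Y$, let $b_y\colon\Gamma\to\Gamma$ take the value $y$ at all $\gamma_n$ with $n\ge0$ and $y_n=y$, and the value $1$ elsewhere. Let $b_*$ take the value $y_{-1}$ at $\gamma_{-1}$ and the value $1$ elsewhere. Set
$$
\tau=\sum_{y\in Y}(b_y-1)\,y,\qquad \varepsilon=(b_*-1)\,y_{-1},
$$
where the right-hand factors belong to the top group of the wreath product. The group $\Delta$ acts on functions $\psi\colon\Gamma\to W$ by $(b\gamma\psi)(x)=b(x)\psi(x\gamma)$. If $n\ge0$, the value of $\tau\psi$ at $\gamma_n$ is $(y_n-1)\psi(\gamma_{n+1})$, and $\tau\psi$ vanishes at all other points. The value of $\varepsilon\psi$ at $\gamma_{-1}$ is $(y_{-1}-1)\psi(\gamma_0)$, and $\varepsilon\psi$ vanishes at all other points.

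Let $\Omega$ be the space of all functions $\Gamma^r\to W^{\otimes r}\otimes V$, with tensor products over $k$. The $j$-th copy of $\Delta$ acts as above on the $j$-th argument and the $j$-th tensor factor, and $A$ acts on $V$. These actions commute. We send $\xi$ to the function
$$
(\gamma_{\nu_1},\ldots,\gamma_{\nu_r})\mapsto w_{\nu_1}\otimes\cdots\otimes w_{\nu_r}\otimes\xi(\nu),
$$
extended by zero to $\Gamma^r$. This map is injective since all $w_n$ are nonzero. The relations of $W$ give (\ref{ops}).
\end{proof}

The second lemma turns relations in a module into relations in a group. The way in which finitely many relations force commutativity is familiar from Abels' groups \cite{Ab} and from mitotic groups \cite{BDH}.

\begin{lem}\label{module}
Let $P$ be a finitely presented group and $M$ a finitely presented $kP$-module. There exist a finitely presented group $G$ and homomorphisms $\iota\colon P\to G$ and $\zeta\colon(M,+)\to G$ such that the following hold.
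\begin{enumerate}
\item[a)] $\zeta(gm)=\iota(g)\zeta(m)\iota(g)^{-1}$ for all $g\in P$ and $m\in M$.
\item[b)] Let $\rho\colon P\to\Lambda$ be a homomorphism, $\Omega$ a $k\Lambda$-module, and $\mu\colon M\to\Omega$ a homomorphism of $kP$-modules. Then there is a homomorphism $\phi\colon G\to U\rtimes\Lambda^2$, where $U\in\mathfrak B_{p^2}$ is nilpotent, such that $\ker(\phi\zeta)=\ker\mu$ and $\phi\iota(P)\cong\rho(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a finite presentation of $M$ with generators $m_1,\ldots,m_s$. In $P\times P$ write $g'=(g,1)$ and $g''=(1,g)$. Adjoin to $P\times P$ generators $x,v_1,\ldots,v_s$, put $d_j=[x,v_j]$, and impose the relations
\begin{equation}\label{heis}
[x,g'g'']=[v_j,g']=[d_j,g'']=[d_j,x]=[d_j,v_l]=d_j^{\,p}=1
\end{equation}
for all $j,l$ and all $g$ in a finite generating set of $P$. They then hold for all $g\in P$. Consider the element
$$
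g'd_j(g')^{-1}=(g'g'')d_j(g'g'')^{-1}.
$$
The first expression shows that it commutes with $v_l$, and the second one that it commutes with $x$. So it commutes with $d_l$. It follows that all the elements $g'd_j(g')^{-1}$ commute with each other. Hence $gm_j\mapsto g'd_j(g')^{-1}$ defines a homomorphism on the additive group of the free $kP$-module with basis $m_1,\ldots,m_s$. We obtain $G$ by killing the images of the finitely many relators of $M$. With $\iota(g)=g'$, the homomorphism descends to a map $\zeta$ satisfying a).

For b), consider the group of all matrices
$$
\begin{pmatrix}\lambda_1&\theta&\omega_1\\0&\lambda_2&\omega_2\\0&0&1\end{pmatrix},
\qquad\lambda_1,\lambda_2\in\Lambda,\quad\theta\in k\Lambda,\quad\omega_1,\omega_2\in\Omega.
$$
It equals $U\rtimes\Lambda^2$, where the unitriangular subgroup $U$ is a central extension of one elementary abelian $p$-group by another. Define $\phi$ by
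$$
g'\mapsto{\rm diag}(\rho(g),1,1),\qquad g''\mapsto{\rm diag}(1,\rho(g),1),
$$
$$
x\mapsto1+E_{12},\qquad v_j\mapsto1+\mu(m_j)E_{23},
$$
where $E_{jl}$ are the matrix units. Then $d_j\mapsto1+\mu(m_j)E_{13}$, and (\ref{heis}) is satisfied. Further, $g'd_j(g')^{-1}\mapsto1+\mu(gm_j)E_{13}$. So the remaining relations of $G$ are satisfied too, and $\phi\zeta(m)=1+\mu(m)E_{13}$ for all $m\in M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
{\it The machine.} We use a deterministic machine with $r\ge2$ counters and a finite set of states, among them an initial state $q_0$ and a final state $q_*$. Every state $q\ne q_*$ carries exactly one instruction, which has one of four types.
\begin{enumerate}
\item[(I)] Increase counter $j$ by $1$ and go to $q'$.
\item[(II)] If counter $j$ is positive, decrease it by $1$ and go to $q'$. Otherwise go to $q''$.
\item[(III)] Print a letter $a$, which is a basis element of $F$ or its inverse, and go to $q'$.
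\item[(IV)] Print the symbol $\#$ and go to $q'$.
\end{enumerate}
A {\it configuration} is a pair $c=(q,\nu)$ with $\nu\in\N^r$. If $q\ne q_*$, it has a unique successor $c^+$. Let $c(i,n)=(q_0,(i,n,0,\ldots,0))$.

Counter machines compute all recursive functions \cite{Min}. So we can choose the machine such that, started at $c(i,n)$, it prints $u_1\#\cdots u_l\#$, where $S(i,n)=(u_1,\ldots,u_l)$, and then stops with $i$ and $n$ in the first two counters. Such a computation does not repeat a configuration. Computations on different inputs $(i,n)$ have different final configurations, and therefore have no configuration in common.

\smallskip
{\it The module.} Choose a free group $L$ of finite rank, a homomorphism $\rho_0\colon L\to\Delta$ whose image contains the top group $\Gamma$, and elements $t,e\in kL$ that are mapped to $\tau,\varepsilon$. The group $P=F\times L^r$ is finitely presented. Let $t_j,e_j\in kP$ be the copies of $t,e$ in the $j$-th factor $L$. Copies with different indices commute, and all of them commute with $F$.

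Let $M$ be the $kP$-module with two generators $f_q,h_q$ for each state $q$ and the following relations. For $q\ne q_*$ we impose, according to the type of $q$,
$$
\begin{array}{ll}
{\rm(I)}& f_q=t_jf_{q'},\quad h_q=t_jh_{q'};\\[2pt]
{\rm(II)}& t_jf_q=f_{q'},\quad t_jh_q=h_{q'},\quad e_jf_q=e_jf_{q''},\quad e_jh_q=e_jh_{q''};\\[2pt]
{\rm(III)}& h_q=ah_{q'},\quad f_q-h_q=f_{q'}-h_{q'};\\[2pt]
{\rm(IV)}& f_q=f_{q'}.
\end{array}
$$
In addition we impose
\begin{equation}\label{ends}
f_{q_*}=0,\qquad e_3\cdots e_r(t_2-1)f_{q_0}=0.
\end{equation}

For $c=(q,\nu)$ put $D_\nu=\prod_{j=1}^re_jt_j^{\nu_j}$, $f_c=D_\nu f_q$ and $h_c=D_\nu h_q$. Observe that $D_\nu t_j=D_{\nu+1_j}$, and that $D_\nu\in kP\,e_j$ when $\nu_j=0$. Hence the relations imply
\begin{equation}\label{steps}
\begin{array}{ll}
f_c=f_{c^+},\quad h_c=h_{c^+}&\mbox{for types (I) and (II)},\\[2pt]
h_c=ah_{c^+},\quad f_c-h_c=f_{c^+}-h_{c^+}&\mbox{for type (III)},\\[2pt]
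f_c=f_{c^+}&\mbox{for type (IV)},\\[2pt]
f_c=0&\mbox{for the final state}.
\end{array}
\end{equation}
Let $c_1,\ldots,c_l$ be the successive configurations of type (IV) in the computation starting at $c(i,n)$. Let $c=c(i,n)$ if $s=1$, and $c=c_{s-1}^+$ if $s>1$. Between $c$ and $c_s$ the machine prints $u_s$. By (\ref{steps}) we have $h_c=u_sh_{c_s}$ and $f_c-h_c=f_{c_s}-h_{c_s}$, so $f_c=f_{c_s^+}+(u_s-1)h_{c_s}$. Nothing is printed after $c_l$, so $f_{c_l^+}=0$. Summing up,
\begin{equation}\label{sum}
f_{c(i,n)}=\sum_{s=1}^l(u_s-1)h_{c_s}.
\end{equation}
On the other hand, multiplying the second relation in (\ref{ends}) on the left by $e_1t_1^ie_2t_2^n$ gives $f_{c(i,n+1)}=f_{c(i,n)}$.

Take $G,\iota,\zeta$ from Lemma \ref{module}, restrict $\iota$ to $F$, and put $z_i=\zeta(f_{c(i,0)})$. A word for $z_i$ is computed by expanding $D_{(i,0,\ldots,0)}$ in $kP$. For every $n$, equation (\ref{sum}) gives $z_i=\prod_s[\iota(u_s),\zeta(h_{c_s})]$. This proves a).

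\smallskip
{\it A nonzero solution.} Let $i$ and $\alpha$ be as in b). Let $V$ be the space of all functions $A\to k$, with the action $(g\eta)(x)=\eta(xg)$, and let ${\bf1}\in V$ be the constant function $1$. The group $F$ acts on $V$ through $\alpha$. If the order of $g\in A$ is divisible by $p$, then $(g-1)\eta={\bf1}$ for some $\eta\in V$. Indeed, choose a representative $x$ of each coset $x\langle g\rangle$ and put $\eta(xg^m)=m\bmod p$.

We define $\bar f_c,\bar h_c\in V$ satisfying (\ref{steps}) for all configurations $c$. If $c$ is final, or if the computation from $c$ never stops, both are $0$. For the other configurations we use (\ref{steps}) as a definition, by induction on the number of remaining steps. This leaves $\bar h_c$ to be chosen freely when $c$ has type (IV). For each $n$ we pick one element $u_s$ of $S(i,n)$ such that $p$ divides the order of $\alpha(u_s)$. At the corresponding configuration $c_s$ we choose $\bar h_{c_s}$ with $(u_s-1)\bar h_{c_s}={\bf1}$. All other free choices are $0$.

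Equation (\ref{sum}) was deduced from (\ref{steps}) alone, so it holds for $\bar f,\bar h$. As computations on different inputs are disjoint, for every $n$ we get
\begin{equation}\label{init}
\bar f_{c(i,n)}={\bf1},\qquad\bar f_{c(i',n)}=0\quad(i'\ne i).
\end{equation}

Define $\bar f_q\colon I^r\to V$ by $\bar f_q(\nu)=\bar f_{(q,\nu)}$ for $\nu\in\N^r$ and $\bar f_q(\nu)=0$ otherwise. Define $\bar h_q$ in the same way. We regard these functions as elements of the module $\Omega$ from Lemma \ref{counters}, on which $P$ acts through
$$
\rho=\alpha\times\rho_0^r\colon P\to\Lambda=A\times\Delta^r.
$$
Substitute them into the relations of $M$ and evaluate at a point of $I^r$ using (\ref{ops}). The second relation in (\ref{ends}) becomes $0=0$ or $\bar f_{c(i',n+1)}=\bar f_{c(i',n)}$, which holds by (\ref{init}). Every other relation becomes $0=0$ or an instance of (\ref{steps}). Thus $f_q\mapsto\bar f_q$, $h_q\mapsto\bar h_q$ defines a homomorphism $\mu\colon M\to\Omega$.

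By (\ref{ops}) we have $(D_\nu\xi)(-1,\ldots,-1)=\xi(\nu)$ for $\nu\in\N^r$. Hence $\mu(f_{c(i,0)})$ takes the value ${\bf1}\ne0$ at $(-1,\ldots,-1)$. Lemma \ref{module} b) now yields $\phi$ with $\phi(z_i)\ne1$. Its image contains a copy of $\rho(P)$, and hence of $\Gamma$.
\end{proof}

\section{Torsion groups}

By a {\it tree} we mean a set of finite sequences of natural numbers that is closed under taking initial segments. A {\it branch} is an infinite sequence all of whose initial segments belong to the tree. We use the following classical facts, see \cite[Chapter 16]{Rog}.

\begin{thm}[Kleene]\label{kleene}
There is a uniformly recursive sequence of trees $T_0,T_1,\ldots$ such that the set $\{i\mid T_i\mbox{ has no branch}\}$ is $\Pi^1_1$-complete, and some $T_i$ has a branch but no hyperarithmetical branch.
\end{thm}

We fix such a sequence. Theorems \ref{main} and \ref{closed} will be deduced from the next result, in which a single group serves all the trees.

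\begin{thm}\label{trees}
For every infinite finitely generated torsion group $\Gamma$, there are a finitely presented group $G$ with two generators and a computable sequence of words $z_i$ in these generators with the following properties.
\begin{enumerate}
\item[a)] If $T_i$ has a branch, then $z_i\ne1$ in some infinite quotient of $G$ that belongs to $\EG$.
\item[b)] If $z_i\ne1$ in a torsion quotient $K$ of $G$, then $T_i$ has a branch that is arithmetical relative to the word problem of $K$.
\end{enumerate}
\end{thm}

The two lemmas below are versions of the wreath product embedding of B.~H.~Neumann and H.~Neumann \cite{NN}; for torsion groups compare \cite{Ph}. We prove them because we need control over the words involved. Let $F$ be the free group with basis $Y\sqcup\{a\}$, and let $F_j$ be its ball of radius $2^{2j+3}$.

\begin{lem}\label{orders}
For any positive integers $N_1,N_2,\ldots$ there are a group $A\in\EG$ and a homomorphism $\alpha\colon F\to A$ such that $\alpha(a)$ has order $p$ and, for each $j\ge1$, the order of some element of $\alpha(F_j)$ is a power of $p$ greater than $N_j$.
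\end{lem}

\begin{proof}
Let $H=C_{p^\infty}\wr C_p$, where $C_{p^\infty}$ is the quasicyclic group. This is a locally finite $p$-group. If $s$ generates the top group and $d$ is a function supported at one point, then $s\cdot ds^{-1}d^{-1}$ has the same order as $d$. So there are $s_j,s_j'\in H$ of order $p$ such that $s_js_j'$ has order greater than $N_j$.

Choose $g_n\in\Gamma$ of length $2^n$. Define $b\colon\Gamma\to H$ by $b(g_{2j})=s_j$ and $b(g_{2j+1})=s_j'$ for $j\ge1$, and $b=1$ elsewhere. Let $A=\langle b,\Gamma\rangle\le H\wr\Gamma$, and let $\alpha$ send $a$ to $b$ and each $y\in Y$ to itself. Then $A=B\rtimes\Gamma$, where $B$ is generated by the translates $\gamma b\gamma^{-1}$.

Suppose that $x$ lies in the supports of $\gamma b\gamma^{-1}$ and $\delta b\delta^{-1}$, where $\gamma\ne\delta$. Then $x\gamma=g_n$ and $x\delta=g_l$ with $n\ne l$, so $\delta^{-1}\gamma=g_l^{-1}g_n$ has length at least $2^{\max(n,l)-1}$. Hence there are only finitely many such $x$. Consequently any finitely many translates have disjoint supports outside some finite set $Z\subseteq\Gamma$. They generate a subgroup of the direct product of $H^Z$ and an elementary abelian $p$-group. Thus $B$ is a locally finite $p$-group, and $A\in\EG$.

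The element $g_{2j}bg_{2j}^{-1}g_{2j+1}bg_{2j+1}^{-1}$ of $B$ has value $s_js_j'$ at the point $1$. It is the image of a word of length at most $6\cdot4^j+2\le2^{2j+3}$.
\end{proof}

\begin{lem}\label{two}
For $j\ge1$, let $W_j(x_1,x_2)=[x_2x_1x_2^{-1},\,x_2^{2^j}x_1x_2^{-2^j}]$. If $g_1,\ldots,g_s$ are elements of a group $K\in\EG$, then $K$ embeds in a group $K'\in\EG$ containing elements $x_1,x_2$ such that $g_j=W_j(x_1,x_2)$ for $1\le j\le s$.
\end{lem}

\begin{proof}
Let $d$ be the least common multiple of the orders of the $g_j$. Each prime divisor of $d$ is the order of an element of $K$, so $K_1=K\wr C_d$ belongs to $\EG$. Identify $K$ with the subgroup of constant functions. Let $c_0$ generate $C_d$, and for $1\le j\le s$ let $c_j$ be the function $c_0^n\mapsto g_j^n$. Then $[c_0,c_j]=g_j$.

Let $l>2^{s+1}$ be a power of $p$, let $K'=K_1\wr C_l$, and let $x_2$ generate $C_l$. Identify $K_1$ with the subgroup of functions supported at the identity. Let $x_1$ be the function with value $c_n$ at $x_2^{2^n}$ for $0\le n\le s$, and value $1$ elsewhere. For $0\le n,n'\le s$ and $1\le j\le s$, the congruence $2^n-1\equiv2^{n'}-2^j\pmod l$ is an equality of integers, which forces $n=0$ and $n'=j$. So the supports of the two conjugates of $x_1$ in $W_j$ can meet only at the identity. Their values there are $c_0$ and $c_j$, whence $W_j(x_1,x_2)=g_j$.
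\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
Call a nonempty sequence $\beta=(\beta_1,\ldots,\beta_l)$ of natural numbers an {\it obstruction} for $T_i$ if there is no $(\sigma_1,\ldots,\sigma_l)\in T_i$ with $\sigma_j\le\beta_j$ for all $j$. This is a decidable property of $i$ and $\beta$. Enumerate all nonempty finite sequences effectively. If the $n$-th sequence $\beta$ is an obstruction for $T_i$, let
$$
S(i,n)=\{u^{\beta_j!}\mid 1\le j\le l,\ u\in F_j\}.
$$
Otherwise let $S(i,n)=\{a\}$. Proposition \ref{key} gives a finitely presented group $G_0$ with generators $g_1,\ldots,g_s$, together with $\iota$ and $z_i$.

Let $G$ be the group with generators $x_1,x_2$ whose relators are obtained from those of $G_0$ by the substitution $g_j\mapsto W_j(x_1,x_2)$. This substitution defines a homomorphism $G_0\to G$, by means of which we transfer $\iota$ and $z_i$ to $G$. Part a) of Proposition \ref{key} remains true in $G$.

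a) Let $(\sigma_1,\sigma_2,\ldots)$ be a branch of $T_i$. Take $\alpha\colon F\to A$ from Lemma \ref{orders} with $N_j=\sigma_j!$. If $\beta$ is an obstruction, then $\beta_j<\sigma_j$ for some $j$. For a suitable $u\in F_j$, the order of $\alpha(u)$ is a power of $p$ greater than $\beta_j!$, so $\alpha(u^{\beta_j!})$ is a nontrivial $p$-element. Also $\alpha(a)$ has order $p$. Thus Proposition \ref{key} b) applies and gives a homomorphism $\phi\colon G_0\to K\in\EG$ with infinite image and $\phi(z_i)\ne1$. Applying Lemma \ref{two} to the elements $\phi(g_j)$, we see that the composition $G_0\to K\le K'$ factors through $G$. The image of $G$ in $K'$ is the required quotient.

b) Let $\beta_j$ be the largest order of an element of the image of $\iota(F_j)$ in $K$. The sequence $(\beta_j)$ is computable from the word problem of $K$. If one of its initial segments were an obstruction, then all elements of the corresponding set $\iota(S(i,n))$ would be trivial in $K$, and so would $z_i$. Hence the tree
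$$
\{\sigma\in T_i\mid\sigma_j\le\beta_j\mbox{ for all }j\}
$$
is infinite. It is finitely branching, so it has a branch. One branch is obtained by always passing to the least successor with infinitely many extensions, and this branch is arithmetical relative to $(\beta_j)$.
\end{proof}

Given a finite presentation $G=\langle x_1,\ldots,x_s\mid R_1,\ldots,R_l\rangle$ and a word $z$, we put
$$
Q(G,z)=\forall x_1\ldots\forall x_s\,(R_1=1\,\&\ldots\&\,R_l=1\Rightarrow z=1).
$$
This quasi-identity holds in a group $K$ exactly when every homomorphism $G\to K$ kills $z$.

\begin{proof}[Proof of Theorem \ref{closed}]
The class $\mathcal C$ contains an infinite finitely generated group $\Gamma$, so $\EG\subseteq\mathcal C\subseteq\mathcal T$. Take $G$ and $z_i$ from Theorem \ref{trees}. Then $Q(G,z_i)\in\Th(\mathcal C)$ if and only if $T_i$ has no branch. By Theorem \ref{kleene} this proves a), and only quasi-identities in two variables are used.

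Now choose $i$ such that $T_i$ has a branch but no hyperarithmetical one. Then $Q(G,z_i)$ fails in $\mathcal C$. Having hyperarithmetical word problem passes to finitely generated subgroups. So by Theorem \ref{trees} b), $Q(G,z_i)$ holds in all finitely generated torsion groups with hyperarithmetical word problem. In particular, it holds in the recursively presented group $G/G^n$, where $G^n$ is generated by all $n$-th powers. Thus $z_i\in G^n$ for every $n\ge1$, and $Q(G,z_i)$ holds in all groups of finite exponent. This proves b).

Part b) shows that $\Th(\mathcal C)\ne\Th(\mathcal C\cap\mathcal F)$. Conversely, a universal sentence that fails in a locally finite group fails in one of its finite subgroups. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each of the listed classes $\mathcal C$ is closed. Each contains an infinite finitely generated group, since Grigorchuk \cite{Gri} constructed $p$-groups of intermediate growth for every prime $p$, and such groups are amenable. The preceding proof gives the lower bound.

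A sentence $\forall x_1\ldots\forall x_s\,\Phi$ holds in $\mathcal C$ if and only if the following is true for every subset $N$ of the free group $F(x_1,\ldots,x_s)$: if $N$ is a normal subgroup and the quotient belongs to $\mathcal C$, then the images of $x_1,\ldots,x_s$ satisfy $\Phi$. The conditions that the quotient be torsion, a $p$-group, or amenable are arithmetical in $N$; for the last one use F\o lner's criterion. Hence $\Th(\mathcal C)$ is a $\Pi^1_1$ set.
\end{proof}

\section{Groups of finite exponent}

Let $B(2,n)$ denote the free group of rank $2$ in $\mathfrak B_n$. We recall the solution of the Burnside problem \cite{Ad,Lys}; for even exponents see also \cite{Iva}.

\begin{thm}[Novikov--Adian, Lysenok]\label{burn}
The group $B(2,n)$ is infinite if $n\ge665$ is odd, and if $n\ge8000$ is divisible by $16$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{exp} a)]
By G\"odel's completeness theorem, the sets $\Th(\mathfrak B_n)$ are recursively enumerable uniformly in $n$. So their intersection over all $n$, or over all powers of $p$, is a $\Pi^0_2$ set.

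For the lower bound, choose $l$ such that $\Gamma=B(2,p^l)$ is infinite. Let $X_0,X_1,\ldots$ be the standard numbering of recursively enumerable sets, and let $\kappa(i,n)$ be the number of elements of $X_i$ listed in the first $n$ steps. Apply Proposition \ref{key} with $F=\langle a\rangle$ and $S(i,n)=\{a^{\kappa(i,n)!}\}$.

If $X_i$ is infinite, then every homomorphism from $G$ to a torsion group kills some $\iota(S(i,n))$, and hence kills $z_i$. If $X_i$ is finite, let $\alpha$ map $a$ to a generator of a cyclic $p$-group $A$ of order greater than $|X_i|!$. Then $z_i$ survives in the group $K$ of Proposition \ref{key} b), which is a $p$-group of finite exponent. So $i\mapsto Q(G,z_i)$ reduces the $\Pi^0_2$-complete set $\{i\mid X_i\mbox{ is infinite}\}$ to both theories.

Clearly $\Th(\mathcal T)\subseteq\Th(\mathcal B)$. The inclusion $\Th(\mathcal B)\subseteq\Th(\mathcal H)$ is obtained as in \cite{Osin}. Namely, $\bigcap_nH^n=\{1\}$ for every hyperbolic group $H$ by \cite{IO}, so each finite subset of $H$ maps injectively to some $H/H^{n!}$. A counterexample in $H$ to a universal sentence therefore remains a counterexample in such a quotient.

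Finite presentations of hyperbolic groups can be enumerated together with solutions to their word problems \cite{Pap}. Hence $\Th(\mathcal H)$ is a $\Pi^0_1$ set. Since $\Th(\mathcal B)$ is $\Pi^0_2$-complete and $\Th(\mathcal T)$ is $\Pi^1_1$-complete, the three theories are distinct.
\end{proof}

For a fixed exponent the same construction gives the following.

\begin{prop}\label{fixed}
Suppose that $\mathfrak B_n$ is not locally finite, and let $p$ be a prime that is the order of an element of some infinite finitely generated group $\Gamma\in\mathfrak B_n$. Then every class containing $\mathfrak B_{p^2n^2}$ has undecidable universal theory. In particular, this holds for every class containing $\mathfrak B_{2^{28}}$.
\end{prop}

\begin{proof}
Let $F=\langle a\rangle$. Put $S(i,m)=\{1\}$ if the $i$-th Turing machine stops on the empty input within $m$ steps, and $S(i,m)=\{a\}$ otherwise. Apply Proposition \ref{key}. If the machine stops, then $z_i=1$ in $G$, and $Q(G,z_i)$ holds in all groups. If it does not, take $A=C_p$. Then $A\times\Delta^r\in\mathfrak B_{n^2}$, so $Q(G,z_i)$ fails in a group $K\in\mathfrak B_{p^2n^2}$. This reduces the halting problem to the theory in question. For the last statement take $\Gamma=B(2,2^{13})$ and $p=2$.
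\end{proof}

Large odd exponents are handled by two known results. The first is \cite[Corollary 1.4]{Ols}. The second is contained in \cite[Theorem 1.3]{OS}; see also \cite[Theorem 2.1]{Osin}.

\begin{thm}[Olshanskii; Olshanskii--Sapir]\label{odd}
For every sufficiently large odd $n$ the following hold.
\begin{enumerate}
\item[a)] Some finite subset of $B(2,n)$ has normal closure $N$ such that $B(2,n)/N$ has undecidable word problem.
\item[b)] $B(2,n)$ is a subgroup of a finitely presented group $G$ such that the map $B(2,n)\to G/G^n$ is injective, and every normal subgroup of its image is the intersection of this image with a normal subgroup of $G/G^n$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{exp} b)]
A sufficiently large integer is divisible either by $2^{28}$ or by an odd number to which Theorem \ref{odd} applies. In view of Proposition \ref{fixed}, it remains to consider a class $\mathcal C\supseteq\mathfrak B_n$ with $n$ large and odd. Here we follow the argument of \cite[Theorem 2.4]{Osin}. In the notation of Theorem \ref{odd}, the group $G_1=G/\langle N\rangle^G$ is finitely presented, and the composition
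$$
B(2,n)/N\to G_1\to G_1/G_1^n
$$
is injective. Since $G_1/G_1^n\in\mathcal C$, an element $w\in B(2,n)$ lies in $N$ if and only if $Q(G_1,w)\in\Th(\mathcal C)$. So $\Th(\mathcal C)$ is undecidable.
\end{proof}

If $\mathfrak B_n$ is locally finite, then $\Th(\mathfrak B_n)$ is decidable, as it is recursively enumerable together with its complement. We do not know whether the converse holds for every $n$. Proposition \ref{fixed} gives it only after an increase of the exponent.

\section{Torsion quotients}

To prove Theorem \ref{quot} we add relations to the group of Theorem \ref{trees} so that $z_i$ becomes a normal generator. Torsion quotients are then recovered by means of relative hyperbolicity, for which we refer to \cite{RHG}. Part a) below comes from \cite[Chapter V, \S9]{LS} and \cite[Section 1.1, Example II]{RHG}. Parts b) and c) are \cite[Corollary 1.7]{ESBG} and \cite[Theorem 1.1]{PF}.

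\begin{thm}[Lyndon--Schupp, Osin]\label{rh}
\begin{enumerate}
\item[a)] Let $R$ be the quotient of a free product $H_1*H_2$ by finitely many relators whose symmetrization satisfies the small cancellation condition $C'(1/6)$ over the free product. Then $H_1$ and $H_2$ embed in $R$, and $R$ is hyperbolic relative to them.
\end{enumerate}
Further, let $R$ be any group hyperbolic relative to subgroups $H_1,\ldots,H_m$.
\begin{enumerate}
\item[b)] Suppose that $g\in R$ has infinite order and is not conjugate into any $H_j$. Then $g$ lies in a virtually cyclic subgroup $E(g)$ such that $R$ is hyperbolic relative to $H_1,\ldots,H_m,E(g)$.
\item[c)] There is a finite set $Z\subseteq R\setminus\{1\}$ such that, whenever $N_j\lhd H_j$ and $N_j\cap Z=\emptyset$ for all $j$, the groups $H_j/N_j$ embed in $R/\langle\bigcup_jN_j\rangle^R$, and this quotient is hyperbolic relative to them.
\end{enumerate}
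\end{thm}

The following consequence is standard.

\begin{lem}\label{fill}
A countable group $R$ that is hyperbolic relative to torsion subgroups $H_1,\ldots,H_m$ has a torsion quotient in which every $H_j$ embeds.
\end{lem}

\begin{proof}
Let $g\in R$ have infinite order. It is not conjugate into any $H_j$, so we may add $E(g)$ to the collection. For a suitable large $l$, the subgroup $\langle g^l\rangle$ is normal in $E(g)$ and avoids the finite set in Theorem \ref{rh} c). Taking trivial subgroups in the $H_j$, we see that $R/\langle g^l\rangle^R$ is hyperbolic relative to isomorphic images of the $H_j$ and a finite group. So the step can be repeated. Enumerate the elements of $R$, treat their images in turn, and pass to the direct limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quot}]
Both properties assert that a free group has a normal subgroup satisfying an arithmetical condition. So both are $\Sigma^1_1$.

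Take $G$ with generators $x_1,x_2$ and the words $z_i$ from Theorem \ref{trees}, for any $\Gamma$. Fix $i$ and put $z=x_0=z_i$. For $0\le j\le2$ and $1\le l\le20$ let $n_{j,l}=2^{20j+l}$, with the single exception $n_{0,20}=3-2^{20}$. The numbers $|n_{j,l}|$ are distinct, and $\sum_ln_{0,l}=1$. Let $G_i$ be the quotient of $G*\langle a\rangle$ by the three relators
$$
R_j=x_j\,a^{n_{j,1}}\,z\,a^{n_{j,2}}\,z\,a^{n_{j,3}}\cdots z\,a^{n_{j,20}},\qquad j=0,1,2.
$$
A finite presentation of $G_i$ is computable from $i$.

Suppose that $T_i$ has no branch. Then $z=1$ in every torsion quotient of $G_i$. The relator $R_0$ gives $a=1$, after which $R_1$ and $R_2$ give $x_1=x_2=1$. So every torsion quotient of $G_i$ is trivial.

Suppose that $T_i$ has a branch, and let $K$ be an infinite torsion quotient of $G$ in which $z\ne1$. As $K$ is not cyclic, $x_1$ and $x_2$ are also nontrivial in $K$. Let $C$ be the cyclic group of order $2^{62}$ generated by $a$. In $K*C$ each $R_j$ is cyclically reduced and has $40$ syllables, and all the elements $a^{\pm n_{j,l}}$ are distinct. Thus a complete syllable from $C$ determines one of the cyclic words $R_j^{\pm1}$ and a position in it. Consequently a symmetrized relator is determined by its first three syllables, and a piece has at most three syllables. The condition $C'(1/6)$ follows.

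By Theorem \ref{rh} a), the quotient of $K*C$ by $R_0,R_1,R_2$ contains $K$ and is hyperbolic relative to $K$ and $C$. It is a quotient of $G_i$. By Lemma \ref{fill}, $G_i$ has an infinite torsion quotient. Hence $i\mapsto G_i$ reduces the $\Sigma^1_1$-complete set $\{i\mid T_i\mbox{ has a branch}\}$ to both sets in the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} H. Abels, An example of a finitely presented solvable group, in: Homological group theory, London Math. Soc. Lecture Note Ser. 36, 1979, 205--211.

\bibitem{Ad} S. I. Adian, The Burnside problem and identities in groups, Springer, 1979.

\bibitem{Bar} S. Barbieri, A geometric simulation theorem on direct products of finitely generated groups, Discrete Analysis 2019:9.

\bibitem{BDH} G. Baumslag, E. Dyer, A. Heller, The topology of discrete groups, J. Pure Appl. Algebra 16 (1980), 1--47.

\bibitem{BW} M. Bridson, H. Wilton, The triviality problem for profinite completions, Invent. Math. 202 (2015), 839--874.

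\bibitem{Gri} R. I. Grigorchuk, On the growth degrees of $p$-groups and torsion-free groups, Mat. Sb. 126 (1985), 194--214.

\bibitem{Iva} S. V. Ivanov, The free Burnside groups of sufficiently large exponents, Internat. J. Algebra Comput. 4 (1994), 1--308.

\bibitem{IO} S. V. Ivanov, A. Yu. Olshanskii, Hyperbolic groups and their quotients of bounded exponents, Trans. Amer. Math. Soc. 348 (1996), 2091--2138.

\bibitem{Jea} E. Jeandel, Translation-like actions and aperiodic subshifts on groups, preprint, 2015.

\bibitem{Kh81} O. Kharlampovich, A finitely presented solvable group with unsolvable word problem, Izv. Akad. Nauk SSSR Ser. Mat. 45 (1981), 852--873.

\bibitem{Kh95} O. Kharlampovich, The word problem for the Burnside varieties, J. Algebra 173 (1995), 613--621.

\bibitem{KMS} O. Kharlampovich, A. Myasnikov, M. Sapir, Algorithmically complex residually finite groups, arXiv:1204.6506.

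\bibitem{LS} R. Lyndon, P. Schupp, Combinatorial group theory, Springer, 1977.

\bibitem{Lys} I. G. Lysenok, Infinite Burnside groups of even exponent, Izv. Math. 60 (1996), 453--654.

\bibitem{Min} M. Minsky, Computation: finite and infinite machines, Prentice-Hall, 1967.

\bibitem{NN} B. H. Neumann, H. Neumann, Embedding theorems for groups, J. London Math. Soc. 34 (1959), 465--479.

\bibitem{Ols} A. Yu. Olshanskii, Subgroups of groups finitely presented in Burnside varieties, J. Algebra 560 (2020); arXiv:1909.10113.

\bibitem{OS} A. Yu. Olshanskii, M. V. Sapir, Non-amenable finitely presented torsion-by-cyclic groups, Publ. Math. IH\'ES 96 (2003), 43--169.

\bibitem{OA1} OpenAI, An infinite finitely presented periodic group, preprint, 2026, github.com/openai/math.

\bibitem{OA2} OpenAI, A torsion-free hyperbolic group that is not residually finite, preprint, 2026, github.com/openai/math.

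\bibitem{RHG} D. Osin, Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems, Mem. Amer. Math. Soc. 179 (2006), no. 843.

\bibitem{ESBG} D. Osin, Elementary subgroups of relatively hyperbolic groups and bounded generation, Internat. J. Algebra Comput. 16 (2006), 99--118.

\bibitem{PF} D. Osin, Peripheral fillings of relatively hyperbolic groups, Invent. Math. 167 (2007), 295--326.

\bibitem{Osin} D. Osin, On the universal theory of torsion and lacunary hyperbolic groups, Groups Complex. Cryptol. 1 (2009), 311--319; arXiv:0903.3978.

\bibitem{Pap} P. Papasoglu, An algorithm detecting hyperbolic groups, in: Geometric and computational perspectives on infinite groups, DIMACS Ser. 25, 1996, 193--200.

\bibitem{Ph} R. E. Phillips, Embedding methods for periodic groups, Proc. London Math. Soc. 35 (1977), 238--256.

\bibitem{Rog} H. Rogers, Theory of recursive functions and effective computability, McGraw-Hill, 1967.

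\bibitem{Slo} A. M. Slobodskoi, Undecidability of the universal theory of finite groups, Algebra i Logika 20 (1981), 207--230.

\end{thebibliography}

\end{document}
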